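\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{{\bf Stability of plasma sheaths of arbitrary amplitude for the Euler-Poisson system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Euler-Poisson system for isothermal ions and Boltzmann electrons on a half line, with a prescribed negative potential at the wall. We prove that the stationary sheath is nonlinearly asymptotically stable whenever the Bohm criterion holds, the marginal case included, however large the potential drop is. The stability results known to us require a small drop. A weighted energy method, in which the Poisson equation turns the electric force into an energy, leaves one term localized near the wall. We control it by a new comparison between the Lagrangian displacements of the ions and of the electrons.
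\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The problem}
A plasma in contact with a wall develops a positively charged layer, called a sheath, which repels the electrons and accelerates the ions. We let the plasma occupy $\R_-=(-\infty,0)$ and use the standard fluid model
\begin{equation}\label{EP}
\left\{\begin{aligned}
&\pa_tn+\pa_x(nu)=0,\\
&\pa_tu+u\pa_xu+K\pa_x\ln n=-\pa_x\phi,\\
&-\pa_x^2\phi=n-e^{\phi}.
\end{aligned}\right.
\end{equation}
Here $n>0$ and $u$ are the density and velocity of the ions, $\phi$ is the potential, $e^\phi$ is the electron density, and $K>0$ is the ratio of the ion and electron temperatures. We impose
\begin{equation}\label{BC}
\phi(0,t)=\phi_b<0,\qquad \lim_{x\to-\infty}[n,u,\phi](x,t)=[1,j,0],\qquad [n,u](x,0)=[n_0,u_0](x),
\end{equation}
and assume the \emph{Bohm criterion}
\begin{equation}\label{Bohm}
j\geq c_s:=\sqrt{K+1}.
\end{equation}
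We call $j>c_s$ the strict case and $j=c_s$ the marginal case. All flows considered below satisfy $u>\sqrt K$. Both characteristics therefore leave through the wall, and no boundary condition is put on $[n,u]$.

\subsection{Stationary sheaths}
For $U\geq j$ set
\begin{equation*}
N=\frac jU,\qquad \Phi=\frac{j^2-U^2}{2}+K\ln\frac Uj,\qquad N_e=e^\Phi,\qquad M=U^2-c_s^2 .
\end{equation*}
The function $\Phi$ decreases from $0$ to $-\infty$. Since $\frac{d}{dU}\ln(N/N_e)=M/U$, condition \eqref{Bohm} gives $N>N_e$ for $U>j$. Define $E\geq0$ by $E^2=2\int_j^U(N-N_e)(U-K/U)\,dU$, and let $U(x)$ solve
\begin{equation}\label{prof}
U'=\frac{UE}{U^2-K},\qquad \Phi(U(0))=\phi_b .
\end{equation}
As $E=O(U-j)$, the solution exists on $\R_-$ and tends to $j$ at $-\infty$. From now on $N,\Phi,N_e,M,E$ are regarded as functions of $x$. They satisfy
\begin{equation}\label{prof2}
\Phi'=-E,\qquad E'=N-N_e,\qquad N_e'=-EN_e,\qquad (UN_e)'=-N_eMU'.
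\end{equation}
Thus $[N,U,\Phi]$ is a stationary solution of \eqref{EP}, \eqref{BC}. This is the sheath; cf.\ \cite{Su}. The inequalities that matter below are
\begin{equation}\label{signs}
N'\leq0\leq U',\qquad N_e\leq N\leq1,\qquad U^2-K\geq1,\qquad A:=N(U^2-K)\geq1 .
\end{equation}
The last one holds because $A=jU-KN$ increases from $j^2-K$. In the strict case we shall also use $\phi_b=0$, for which the profile is constant.

\subsection{Main results}
Put $\mu=\big((j^2-c_s^2)/(j^2-K)\big)^{1/2}\in[0,1)$. We fix two weights:
\begin{equation*}
\begin{array}{lll}
\La=1, & a=e^{-\beta x}\ \text{ with }0<\beta\leq\mu, &\text{in the strict case},\\
\La=1-x, & a=\La^5, &\text{in the marginal case}.
\end{array}
\end{equation*}
Perturbations are measured by
\begin{equation*}
\CN(V)^2=\sum_{k=0}^2\int_{\R_-}a\La^{-2k}|\pa_x^kV|^2dx .
\end{equation*}

\begin{theorem}\label{main}
Let $K>0$, $j\geq c_s$ and $\phi_b<0$ be arbitrary. There are $\eps_0>0$ and $C_0>0$ such that, if $V_0=[n_0-N,u_0-U]$ satisfies $\CN(V_0)\leq\eps_0$, then \eqref{EP}, \eqref{BC} has a unique global solution with
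$$V=[n-N,u-U]\in C([0,\infty);H^2)\cap C^1([0,\infty);H^1),\qquad \phi-\Phi\in C([0,\infty);H^2\cap H^1_0).$$
It satisfies $\sup_{t\geq0}\CN(V(t))\leq C_0\CN(V_0)$ and
\begin{equation}\label{conv}
\lim_{t\to+\infty}\sup_{x\in\R_-}\big|[n-N,u-U,\phi-\Phi](x,t)\big|=0 .
\end{equation}
In the strict case there is also $\gamma>0$ such that $\CN(V(t))\leq C_0e^{-\gamma t}\CN(V_0)$.
\end{theorem}

Condition \eqref{Bohm} goes back to Bohm \cite{Bo}; see \cite{Ri} for the physics. Ambroso \cite{Am} observed numerically that solutions approach a stationary sheath. Suzuki \cite{Su} characterized the existence of sheaths and proved their stability under a condition stronger than \eqref{Bohm}. The closest work to ours is that of Nishibata-Ohnawa-Suzuki \cite{NOS}, who obtained stability under the exact Bohm criterion, strict or marginal, in up to three dimensions and with decay rates. We follow them in using exponential weights in the strict case and algebraic ones in the marginal case. The theory was extended to a wall that accumulates charge \cite{Oh}, to curved walls \cite{ST} and to non-isentropic ions \cite{DYZ}. The related quasineutral limit is treated in \cite{GHR,JKS}.

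To our knowledge, all existing stability theorems for these sheaths assume that $|\phi_b|$ is small. The reason is that the only damping comes from transport across the weight, and it has to dominate the gradient of the profile; see the discussion in Bae-Kwon \cite{BK}. Real sheaths are not small. The drop at a floating wall is several times the electron temperature, and at a biased electrode it is far larger. Theorem \ref{main} removes the restriction for one-dimensional perturbations. The constants in it depend on $\phi_b$, and we do not treat transverse perturbations or give a rate in the marginal case.

Our starting point is the method of Liu-Yin-Zhu \cite{LYZ} for contact waves of the Navier-Stokes-Poisson system on a half line, which builds on Duan-Liu \cite{DL}. There the Poisson equation, expanded around the profile, converts the work of the electric force into the time derivative of a positive energy. The quadratic term that remains on the profile is then treated with a weight obtained by integrating the squared gradient of the profile. We use the first device in Lemma \ref{energy}, and a version of the second in Step 3 of Section 2. For a large sheath they leave a term $\CK(V)$ which is localized and compact, but not small. As in \cite{MZ,RS}, we bound such a term by a linear estimate and recover the derivatives by energy estimates. Everything then depends on excluding neutral and growing modes at every amplitude.

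This is the new part of the paper. We write a mode in terms of the displacements $\xi$ and $z$ of the ions and electrons; the use of displacements is classical, cf.\ \cite{FR}. They behave like two media joined by springs. For a neutral mode we show that the electrons dominate the ions, both in displacement and in stress, at every point. The comparison is propagated from $-\infty$ by the algebraic identity \eqref{ident} and the inequalities \eqref{signs}, which come from the Bohm criterion. It forces the perturbed potential to be nonzero everywhere, so that the wall condition cannot hold.

\medskip
Section 2 contains the {\it a priori} estimates, and Theorem \ref{main} is proved in Section 3. The Appendix contains the facts about the profile and the analysis of the modes.

\medskip
\noindent{\it Notations.} Integrals in $x$ are over $\R_-$ unless limits are shown. For a weight $w$ we write $\|f\|_w^2=\int w|f|^2dx$, and $L^2_w$ is the corresponding space. We set $a_*=a\La^{-3}$ and $\CX=L^2_{(1-x)^{-1}}$. Then
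$$L^2_a\subset L^2_{a_*}\subset L^2_{a\La^{-6}}\subset\CX .$$
The positive constants $c,C$ may depend on $K,j,\phi_b,\beta$, but not on time.

\section{The a priori estimates}
Write $V=[\rho,v]=[n-N,u-U]$ and $\si=\phi-\Phi$. Let $\CG=(-\pa_x^2+N_e)^{-1}$, with the Dirichlet condition at $x=0$, and put
\begin{equation}\label{aux}
\psi=\CG\rho,\qquad m=U\rho+Nv,\qquad p=-\CG m_x,\qquad J=m-p_x .
\end{equation}
Then $J_x=-N_ep$ and $p(0)=0$. The perturbation solves
\begin{equation}\label{pert}
V_t=LV-q_x,\qquad LV=-\pa_x\Big[m,\ Uv+\frac{K\rho}N+\psi\Big],
\end{equation}
where
\begin{equation}\label{q}
q=\Big[\rho v,\ \frac{v^2}2+K\Big(\ln\big(1+\frac\rho N\big)-\frac\rho N\Big)+\si-\psi\Big],\qquad
\si-\psi=-\CG\big[N_e(e^\si-1-\si)\big].
\end{equation}
By Lemma \ref{green}, the maps $V\mapsto\psi,\psi_x,\psi_{xx},p,J$ are bounded on $\CX$ and on every $L^2_{a\La^l}$. The operator $L$ is the sum of a symmetrizable first order operator, with outgoing speeds $U\pm\sqrt K$, and a bounded operator. It therefore generates a $C_0$ semigroup on $L^2_a$ and on $L^2_{a_*}$. In each case its domain consists of those $V$ for which $V_x$ lies in the same space.

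For $w=a$ or $w=a_*$, and for a number $R>0$, define
\begin{align*}
\CE_w(V)&=\frac12\int w\Big(\frac KN\rho^2+Nv^2+\psi_x^2+N_e\psi^2\Big)dx\sim\|V\|_w^2,\\
\CD_w(V)&=\int\frac w\La\Big(\frac{|V|^2+\psi^2}{\La^2}+\psi_x^2+\psi_{xx}^2+(v+j\psi)^2\Big)dx,\\
\CK(V)&=\int_{-R}^0(\psi^2+\psi_x^2+p^2+J^2)\,dx+\psi_x(0)^2+J(0)^2 .
\end{align*}
We denote by $\CE_w(\cdot,\cdot)$ the symmetric bilinear form of $\CE_w$. By Lemma \ref{green}, $\CK$ is a bounded and weakly continuous quadratic form on $\CX$.

\begin{lemma}\label{energy}
There is $R>0$ such that, for $w\in\{a,a_*\}$ and $V,V_x\in L^2_w$,
\begin{equation}\label{en}
2\CE_w(V,LV)+c\,\CD_w(V)\leq C\CK(V).
\end{equation}
In the strict case $R,c,C$ are uniform for $\phi_b$ in bounded subsets of $(-\infty,0]$.
\end{lemma}

\begin{proof}
We compute the derivative of $\CE_w$ along $V_t=LV$, for which $\psi_t=p$. Put $\eta=\frac12(K\rho^2/N+Nv^2)$. Since $NU=j$ is constant,
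$$\eta_t+(U\eta+K\rho v)_x=-NU'v^2-Nv\psi_x .$$
The Poisson equation and $\psi(0)=0$ give
$$\frac d{dt}\frac12\int w(\psi_x^2+N_e\psi^2)dx=\int(w\psi\rho_t-w'\psi p_x)dx=\int(wm\psi_x+w'\psi J)dx .$$
When the two relations are added, the force terms combine into
$$(m-Nv)\psi_x=U\rho\psi_x=\tfrac12U\big(N_e\pa_x(\psi^2)-\pa_x(\psi_x^2)\big).$$
Set $\varrho=-w'>0$ and $H=J-UN_e\psi$. An integration by parts yields
\begin{equation}\label{id1}
\begin{split}
-2\CE_w(V,LV)={}&w\big(U\eta+K\rho v+\tfrac12U\psi_x^2\big)\big|_{x=0}
+\int\varrho\big(U\eta+K\rho v+\tfrac12U(\psi_x^2+N_e\psi^2)+\psi H\big)dx\\
&+\int w\big(NU'v^2-\tfrac12U'\psi_x^2+\tfrac12(UN_e)'\psi^2\big)dx .
\end{split}
\end{equation}
We have $U\eta+K\rho v\geq(U-\sqrt K)\eta\geq c|V|^2$, so the boundary term is nonnegative.

To handle $H$, put $y=Nv$ and $P=p+U\psi_x$. From \eqref{aux},
$$H=y+U'\psi_x-P_x,\qquad H_x=-N_eP-(UN_e)'\psi .$$
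Multiplying the first relation by $\varrho H$ and using the second, we find
\begin{equation}\label{id2}
0=\int\varrho\Big(H^2-yH+N_eP^2-\frac{\varrho'}\varrho HP-U'H\psi_x+(UN_e)'\psi P\Big)dx+\varrho HP\big|_{x=0}.
\end{equation}
The boundary term here equals $\varrho UJ\psi_x|_{x=0}=O(\CK(V))$. We add $1/j$ times \eqref{id2} to \eqref{id1} and complete the squares, using
$$S_1=\rho+\frac yU,\qquad S_2=\psi+\frac H{UN_e},\qquad S_3=y-H .$$
The result is $-2\CE_w(V,LV)\geq\int\varrho\,\CQ\,dx-C\CK(V)$, where
\begin{equation*}
\begin{split}
\CQ={}&\frac{KU}{2N}S_1^2+\frac{UN_e}2S_2^2+\frac U2\psi_x^2+\frac w\varrho NU'v^2
+\frac1{2j}\Big\{My^2+S_3^2+2N_eP^2-2\frac{\varrho'}\varrho HP\Big\}\\
&-\frac1{2j}\Big(\frac N{N_e}-1\Big)H^2+\frac1j\big((UN_e)'\psi P-U'H\psi_x\big)
+\frac w{2\varrho}\big((UN_e)'\psi^2-U'\psi_x^2\big).
\end{split}
\end{equation*}

Consider first $x\to-\infty$. We have $|\varrho'/\varrho|=\beta$ in the strict case and $|\varrho'/\varrho|\leq4/\La$ in the marginal case. Lemma \ref{profile} therefore gives, in both cases,
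$$\limsup_{x\to-\infty}\ \frac12\Big(\frac{\varrho'}{\varrho}\Big)^2\,\frac{1+M}{M}\leq\frac23 .$$
Moreover $My^2+S_3^2\geq MH^2/(1+M)$ and $N_e\to1$. So for $x$ near $-\infty$ the expression in braces is at least $c(My^2+MH^2+S_3^2+P^2)$. Next, $w/\varrho\sim\La$ and $M\sim\La^{-2}$, and by Lemma \ref{profile} and \eqref{prof2},
$$N/N_e-1=o(M),\qquad \La U'=o(1),\qquad \La(UN_e)'=o(M).$$
Hence the second line of $\CQ$ is absorbed by the first for $x\leq-R$, if $R$ is large. Finally,
$$\psi_{xx}=N_eS_2-S_1+\frac{S_3}U,\qquad v+j\psi=\frac{S_3+UN_eS_2}N+O(\La^{-2})\psi .$$
It follows that on $x\leq-R$ the function $\varrho\CQ$ dominates a multiple of the integrand of $\CD_w$.

On $[-R,0]$, the original form of \eqref{id1} and \eqref{id2}, together with $U'\geq0$, shows that
$$\CQ\geq c|V|^2-C(\psi^2+\psi_x^2+p^2+J^2).$$
This proves \eqref{en}. Decreasing $|\phi_b|$ only translates the profile to the right, which gives the stated uniformity.
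\end{proof}

\begin{proposition}\label{ape}
There are $\eps_1>0$ and $C>0$ with the following property. If $V$ is an $H^2$ solution of \eqref{pert} on $[0,T]$ and $\eps:=\sup_{[0,T]}\CN(V)\leq\eps_1$, then
\begin{equation}\label{apest}
\sup_{0\leq t\leq T}\CN(V(t))^2+\int_0^T\CD(t)\,dt\leq C\CN(V_0)^2,
\end{equation}
where $\CD=\CD_a(V)+\|V_x\|^2_{a\La^{-3}}+\|V_{xx}\|^2_{a\La^{-5}}$.
\end{proposition}

\begin{proof}
The differential inequalities below are meant in integrated form, and are justified by the usual regularization. By \eqref{q}, Lemma \ref{green} and the contraction principle, $\si$ is small in $H^2$, and
$$\|[\si,\si_x,\si_{xx}]\|_{a\La^l}\leq C_l\|\rho\|_{a\La^l}$$
for each of the finitely many $l$ used below. Integrating the derivatives of $\La^4|V|^2$, $\La^4\si^2$ and $\La^2|V_x|^2$, we obtain
\begin{equation}\label{point}
\La^2(|V|+|\si|)+\La|V_x|\leq C\eps .
\end{equation}
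Since $q$ is quadratic, it follows that
\begin{equation}\label{qest}
\|q\|_{a\La}^2+\|q_x\|_{a\La}^2\leq C\eps^2\CD,\qquad
\|\si_{xx}-\psi_{xx}\|_{a\La}^2\leq C\eps^2\CD_a(V).
\end{equation}

\textbf{Step 1.} The zero-order estimate.

We have $\frac d{dt}\CE_a(V)=2\CE_a(V,LV)-2\CE_a(V,q_x)$. With $\chi=\CG\pa_xq_1$,
$$2\CE_a(V,q_x)=\int a\Big(\big(\frac KN\rho+\psi\big)\pa_xq_1+Nv\,\pa_xq_2\Big)dx-\int a'\psi\chi_x\,dx .$$
Substitute $\rho=N_e\psi-\psi_{xx}$ and $v=-j\psi+(v+j\psi)$. The terms containing $\psi_{xx}$, $v+j\psi$ or $\chi_x$ are bounded by $C\CD_a^{1/2}\|q_x\|_{a\La}$. The others have the form $\int ag\psi\,\pa_xq_i\,dx$, with $g$ bounded and $|g'|\leq CU'$. Since $\psi(0)=0$, an integration by parts bounds them by
$$C\int a\big(\La^{-1}|\psi|+|\psi_x|\big)|q|\,dx\leq C\CD_a^{1/2}\|q\|_{a\La}.$$
Lemma \ref{energy} and \eqref{qest} now give
\begin{equation}\label{step1}
\frac d{dt}\CE_a(V)+c\,\CD_a(V)\leq C\CK(V)+C\eps^2\CD .
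\end{equation}

\textbf{Step 2.} The localized term.

We apply Lemma \ref{linear} with $f=-q_x$. By \eqref{qest},
\begin{equation}\label{step2}
\int_0^T\CK(V)\,dt\leq C\int_0^T\|V\|_{a\La^{-6}}^2dt\leq C\|V_0\|_a^2+C\eps^2\int_0^T\CD\,dt .
\end{equation}

\textbf{Step 3.} The derivatives.

Let $r=\ln(n/N)$ and $W=[r,v]$. Up to constants, $\CN$ and the last two terms of $\CD$ can be computed with $W$ in place of $V$, modulo terms with fewer derivatives. The equations are
$$r_t+ur_x+v_x=\frac{U'}Uv,\qquad v_t+uv_x+Kr_x=-U'v-\si_x .$$
For $k=1,2$ put $W_k=\pa_x^kW$, $e_k=\frac12(K|\pa_x^kr|^2+|\pa_x^kv|^2)$ and
$$\omega_k=a\La^{-2k}\exp\Big(-B\int_{-\infty}^xU'(x')\,dx'\Big)\sim a\La^{-2k},$$
where $B>0$ is to be chosen. Then $-\omega_k'\geq(BU'+c/\La)\omega_k$. The flux of $e_k$ is at least $(u-\sqrt K)e_k\geq ce_k$, so the boundary term has a good sign. Using $|U''|+|U'''|\leq CU'$, we get
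\begin{equation*}
\begin{split}
\frac d{dt}\int\omega_ke_k\,dx+c\int\omega_k\Big(BU'+\frac1\La\Big)|W_k|^2dx
\leq{}&C\int\omega_k(U'+|W_1|)|W_k|^2dx\\
&+C\int\omega_k|W_k|\Big(U'\sum_{l<k}|\pa_x^lW|+|\pa_x^{k+1}\si|\Big)dx,
\end{split}
\end{equation*}
with $c,C$ independent of $B$. Fix $B$ large and take $\eps_1$ small. By \eqref{point}, the first integral on the right is then absorbed. Young's inequality and $U'\leq C\La^{-3}$ give
$$\frac d{dt}\int\omega_ke_k\,dx+c\|W_k\|^2_{a\La^{-2k-1}}\leq C\sum_{l<k}\|\pa_x^lW\|^2_{a\La^{-2k-5}}+C\|\pa_x^{k+1}\si\|^2_{a\La^{1-2k}} .$$
For $k=1$ the right side is at most $C\CD_a(V)$, by \eqref{qest}. For $k=2$ the Poisson equation gives $|\si_{xxx}|\leq|\rho_x|+C(|\si|+|\si_x|)$, so the right side is at most $C\CD_a(V)+C\|W_1\|^2_{a\La^{-3}}$.

Add $\delta^k$ times the $k$-th inequality to \eqref{step1}, with $\delta>0$ small and fixed. Integrate in time and insert \eqref{step2}. For small $\eps_1$ the term $C\eps^2\int_0^T\CD\,dt$ is absorbed, and \eqref{apest} follows.
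\end{proof}

\section{Global existence and large time behavior}
\begin{proof}[Proof of Theorem \ref{main}]
Both characteristics are outgoing, and near $\rho=0$ the map $\rho\mapsto\si_x$ is smooth and gains one derivative. The standard iteration for symmetric hyperbolic systems thus gives a unique local $H^2$ solution, on a time interval that is uniform for small data; cf.\ \cite{Su,NOS}. The computation of Step 3 for $k=0,1,2$, with truncated weights and Gronwall's inequality, shows that $\CN(V(t))$ remains finite and continuous. Since $\CN$ dominates the $H^2$ norm, Proposition \ref{ape} and a continuation argument give a global solution for small $\eps_0$. It satisfies \eqref{apest} with $T=\infty$.

Because $a\La^{-3}\geq1$, the function $t\mapsto\|V(t)\|_{L^2}^2$ is integrable. By \eqref{pert} its derivative is bounded, so it tends to zero. Interpolation with the $H^2$ bound, together with $\|\si\|_{H^2}\leq C\|\rho\|_{L^2}$, proves \eqref{conv}.

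In the strict case $\CD\sim\CN(V)^2$. Applying \eqref{apest} from intermediate times, we find for all $t\geq0$ and $\tau>0$ that
$$\tau\,\CN(V(t+\tau))^2\leq C\int_t^{t+\tau}\CN(V(t'))^2dt'\leq C\CN(V(t))^2 .$$
Fixing $\tau$ large and iterating gives exponential decay.
\end{proof}

\section{Appendix}
We begin with two elementary lemmas.

\begin{lemma}\label{profile}
We have $U-j\in L^1(\R_-)$, $|U''|+|U'''|\leq CU'\leq C\La^{-3}$, and $U'\to0$ at $-\infty$. In the marginal case, as $x\to-\infty$,
$$U-j=O(x^{-2}),\qquad M=(12+o(1))x^{-2},\qquad N/N_e-1=O(x^{-4}).$$
\end{lemma}
\begin{proof}
Put $d=U-j$. In the strict case $N-N_e\sim d$ and $E\sim d$, so $d$ decays exponentially. In the marginal case $N-N_e=d^2(1+o(1))$ and $E^2=\frac{2}{3c_s}d^3(1+o(1))$. Then \eqref{prof} gives $d'=(2c_s/3)^{1/2}d^{3/2}(1+o(1))$, so that $d=(6+o(1))/(c_sx^2)$. In both cases $E'\leq CE$. Differentiating \eqref{prof} and using \eqref{prof2} gives the bounds on $U''$ and $U'''$.
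\end{proof}

\begin{lemma}\label{green}
The maps $\rho\mapsto\psi,\psi_x$ and $m\mapsto p,J$ are integral operators whose kernels are bounded by $Ce^{-|x-x'|}$. They are bounded on $\CX$ and on each $L^2_{a\La^l}$, and so is $\rho\mapsto\psi_{xx}$.
\end{lemma}
\begin{proof}
We have $N_e>0$ and $1-N_e\in L^1$. So the Green function $G(x,x')$ of $\CG$ is built from a solution behaving like $e^x$ at $-\infty$ and a solution that vanishes at $0$ and behaves like $e^{-x}$. The four kernels are $G$, $\pa_xG$, $\pa_{x'}G$ and $-\pa_x\pa_{x'}G$, taken off the diagonal, and they obey the stated bound. Schur's test applies because $\beta<1$. Finally $\psi_{xx}=N_e\psi-\rho$.
\end{proof}

We say that $\la\in\mathbb C$ is a \emph{mode} if $\la V=LV$ has a nonzero complex solution $V\in\CX$. Such a $V$ is smooth, because $U^2\neq K$. For $\la\neq0$ we define the displacements $\xi,z$ and the stresses $\pi,\Pi$ by
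$$N\xi=\frac m\la,\qquad N_ez=N\xi-\psi',\qquad \pi=A\xi'+\la j\xi,\qquad \Pi=N_ez' .$$
The mass equation and the Poisson equation give
\begin{equation}\label{back}
\rho=-(N\xi)',\qquad v=\la\xi+U\xi'-U'\xi,\qquad N_e\psi=-(N_ez)' .
\end{equation}
In particular $\psi=Ez-z'$. Inserting this into $\psi'=N\xi-N_ez$, and using $E'=N-N_e$, we get $\Pi'=NN_e(z-\xi)$. Next, by \eqref{prof},
$$Uv+\frac{K\rho}N+\psi=\frac\pi N-E\xi+\psi ,$$
and the momentum equation becomes $\pi'+\la j\xi'+\la^2N\xi=NN_e(z-\xi)$. Since $N-j^2/A=-KN^2/A$, the eigenvalue equation is equivalent to
\begin{equation}\label{ode}
\left\{\begin{aligned}
&z'=\frac\Pi{N_e},&&\Pi'=NN_e(z-\xi),\\
&\xi'+\frac{\la j}A\xi=\frac\pi A,\qquad&&\pi'+\frac{\la j}A\pi=NN_e(z-\xi)+\frac{\la^2KN^2}{A}\xi ,
\end{aligned}\right.
\end{equation}
together with the wall condition $\psi(0)=0$. The formulas above show that $V\in\CX$ implies $[z,\Pi,\xi,\pi]\in\CX$.

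The limit of \eqref{ode} at $-\infty$ has the solution
\begin{equation}\label{vec}
z=e^{kx},\qquad \Pi=kz,\qquad \xi=(1-k^2)z,\qquad \pi=\big((j^2-K)k+\la j\big)\xi
\end{equation}
exactly when
\begin{equation}\label{disp}
(1-k^2)\big((jk+\la)^2-Kk^2\big)=k^2 .
\end{equation}

\begin{lemma}\label{roots}
Let $\re\la\geq0$ and $\la\neq0$. Then \eqref{disp} has exactly one root $k$ with $\re k>0$. If $\re\la>0$, the other three roots have negative real part. If $\re\la=0$, they are $-\bar k$ and two distinct imaginary numbers. Moreover $\re k\geq\mu$, and for this root \eqref{vec} satisfies
\begin{equation}\label{init}
|\xi|<|z|,\qquad |\pi|^2+K|\la|^2|\xi|^2<|\Pi|^2 .
\end{equation}
\end{lemma}
\begin{proof}
A root $k=i\kappa$ with $\kappa$ real occurs exactly when $\la=-i(j\kappa\pm h(\kappa))$, where
$$h(\kappa)=\kappa\Big(K+\frac1{1+\kappa^2}\Big)^{1/2}.$$
For $\kappa\neq0$ we have $0<h'(\kappa)<c_s\leq j$. So for imaginary $\la\neq0$ there are exactly two imaginary roots, and they are simple. The other two are exchanged by $k\mapsto-\bar k$. For $\re\la>0$ there is no imaginary root. The count is then the same as for $\la\to+\infty$, where the roots are asymptotic to $\pm1$ and $-\la/(j\pm\sqrt K)$.

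Let $\re k>0$, and put $d=\la/k$ and $\zeta=j+d$. Then \eqref{disp} reads $(1-k^2)(\zeta^2-K)=1$. We claim that $\re d\geq0$. This is clear for real $k$, so by conjugation we may assume $\im k>0$. Then
$$\zeta^2=K+\frac1{1-k^2}\qquad\text{and}\qquad(k\zeta)^2=Kk^2-1+\frac1{1-k^2}$$
both have positive imaginary part. Since $\re(k\zeta)=j\re k+\re\la>0$, the number $k\zeta$ lies in the open first quadrant. Hence $\re\zeta>0$, and therefore $\im d=\im\zeta>0$. But $\arg d=\arg\la-\arg k\in(-\pi,\pi/2)$, so $\re d>0$. This proves the claim.

Write $A_0=j^2-K\geq1$. As $d\neq0$, we get $|\zeta^2-K|\geq|\zeta|^2-K>A_0$. Thus $|1-k^2|<1/A_0=1-\mu^2$, which gives $|\xi|<|z|$ and $\re k\geq\mu$. Also
\begin{align*}
|\zeta^2-K|^2&=\prod_\pm\big((j\pm\sqrt K)^2+2(j\pm\sqrt K)\re d+|d|^2\big)\\
&\geq A_0^2+4jA_0\re d+2(j^2+K)|d|^2>|A_0+jd|^2+K|d|^2 .
\end{align*}
Multiplying by $|k\xi|^2$ gives the second inequality of \eqref{init}.
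\end{proof}

The next lemma is the key to the paper.

\begin{lemma}\label{key}
For every $j\geq c_s$ and $\phi_b<0$ there is no mode on the imaginary axis.
\end{lemma}
\begin{proof}
Suppose first that $\la=0$. Then $m$ and $Uv+K\rho/N+\psi$ are constants, and they vanish because they belong to $\CX$. Hence $\rho=N\psi/(U^2-K)$ and
$$\psi''=\Big(N_e-\frac N{U^2-K}\Big)\psi .$$
By \eqref{prof} and \eqref{prof2}, $E$ solves the same equation. The Wronskian $\psi'E-\psi E'$ is constant and belongs to $\CX$, so it is zero. Since $\psi(0)=0$ and $E(0)>0$, we get $\psi=0$ and $V=0$.

Now let $\la=i\omega$ with $\omega\neq0$ real. The coefficients of \eqref{ode} differ from their limits by $L^1$ functions, and the four roots of \eqref{disp} are distinct. By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, there is a basis of solutions $e^{k_lx}(\mathbf e_l+o(1))$, where $k_l$ are the roots and $\mathbf e_l$ the corresponding eigenvectors. Only the multiples of the solution with $\re k>0$ belong to $\CX$. We may thus assume that our solution is asymptotic to \eqref{vec}. We shall prove that $\psi(x)\neq0$ for all $x\leq0$, which contradicts the wall condition.

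\textbf{Step 1.} An identity.

By \eqref{ode}, the functions $\im(\Pi\bar z)$ and $\im(\pi\bar\xi)$ both have derivative $NN_e\im(z\bar\xi)$. Both vanish at $-\infty$. We can therefore write
$$\Pi\bar z=F+i\alpha,\qquad \pi\bar\xi=G+i\alpha,$$
with $F,G,\alpha$ real. Then
\begin{align*}
(F+G)^2&=|z|^2|\Pi|^2+|\xi|^2|\pi|^2+2FG-2\alpha^2,\\
|z\bar\pi+\bar\xi\Pi|^2&=|z|^2|\pi|^2+|\xi|^2|\Pi|^2+2FG-2\alpha^2 .
\end{align*}
Subtracting, we obtain
\begin{equation}\label{ident}
(F+G)^2-|z\bar\pi+\bar\xi\Pi|^2=(|z|^2-|\xi|^2)(|\Pi|^2-|\pi|^2).
\end{equation}
Suppose that $F>0$, $|z|>|\xi|$ and $|\Pi|>|\pi|$ at some point. There $F^2+\alpha^2>G^2+\alpha^2$, so $F>|G|$. By \eqref{ident},
\begin{equation}\label{mono}
\re\big((z-\xi)(\bar\Pi-\bar\pi)\big)=F+G-\re(z\bar\pi+\bar\xi\Pi)\geq0 .
\end{equation}

\textbf{Step 2.} Comparison of the displacements and of the stresses.

Define
$$\Delta_1=|z|^2-|\xi|^2,\qquad \Delta_2=|\Pi|^2-|\pi|^2-\omega^2KN^2|\xi|^2 .$$
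By Lemma \ref{roots}, the functions $F$, $\Delta_1$ and $\Delta_2$ are positive near $-\infty$. From \eqref{ode},
\begin{align*}
F'&=\frac{|\Pi|^2}{N_e}+NN_e\re\big((z-\xi)\bar z\big),\\
\Delta_1'&=\frac{2F}{N_e}-\frac{2G}A,\\
\Delta_2'&=2NN_e\re\big((z-\xi)(\bar\Pi-\bar\pi)\big)-\omega^2K(N^2)'|\xi|^2 .
\end{align*}
As long as the three functions are positive, all three derivatives are nonnegative. For $F$ this follows from $|\xi|<|z|$. For $\Delta_1$ it follows from $F>|G|$ and $N_e\leq1\leq A$. For $\Delta_2$ it follows from \eqref{mono} and $N'\leq0$. So they remain positive, and in particular
\begin{equation}\label{stress}
|\Pi|>|\pi|\quad\text{on }(-\infty,0].
\end{equation}

\textbf{Step 3.} Comparison of the displaced charges.

Put $X=N\xi$ and $Z=N_ez$. Then $Z'=-N_e\psi$ and $\psi'=X-Z$. The function $f=\frac12(|Z|^2)'=-N_e\re(\psi\bar Z)$ satisfies
\begin{equation}\label{fder}
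\Big(\frac f{N_e}\Big)'=N_e|\psi|^2+\re\big((Z-X)\bar Z\big).
\end{equation}
Near $-\infty$ we have $f>0$ and $|X|<|Z|$. By \eqref{fder}, $f$ stays positive as long as $|X|\leq|Z|$.

Suppose that $|X|=|Z|$ for the first time at $x_1$. There $f>0$ and $Z\neq0$. Put $g=\frac12(U^2-K)(|X|^2)'$. By \eqref{prof} and \eqref{prof2},
$$\Pi=Z'+EZ,\qquad \pi=(U^2-K)X'+EX+i\omega UX .$$
Consequently
$$\Pi\bar Z=E|Z|^2+f+iN_e\alpha,\qquad \pi\bar X=E|X|^2+g+iN\alpha .$$
At $x_1$, inequality \eqref{stress} gives $|\Pi\bar Z|>|\pi\bar X|$. Since $N_e\leq N$, this implies $E|Z|^2+f>\big|E|Z|^2+g\big|$, and so $f>g$. Because $U^2-K\geq1$, we conclude that at $x_1$
$$\tfrac12(|X|^2)'\leq\max\{g,0\}<f=\tfrac12(|Z|^2)' .$$
This is impossible at a first zero of $|Z|^2-|X|^2$. Hence $|X|<|Z|$ and $f>0$ on all of $(-\infty,0]$. In particular $\psi$ never vanishes.
\end{proof}

It remains to turn Lemma \ref{key} into the estimate used in \eqref{step2}.

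\begin{lemma}\label{linear}
There is no mode with $\re\la\geq0$. Moreover, if $V_0\in L^2_a$ and $f\in L^2(0,T;L^2_a)$, the solution of $V_t=LV+f$, $V(0)=V_0$ satisfies
\begin{equation}\label{lin}
\int_0^T\|V\|_{a\La^{-6}}^2dt\leq C\|V_0\|_a^2+C\int_0^T\|f\|_a^2dt ,
\end{equation}
with $C$ independent of $T$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} Compactness.

Let $\re\la\geq0$, let $V,V_x\in L^2_{a_*}$, and put $f=(\la-L)V$. Apply Lemma \ref{energy} with $w=a_*$ to the real and imaginary parts of $V$. Estimating $\CE_{a_*}(V,f)$ in two ways by Lemma \ref{green}, we get
\begin{equation}\label{res}
\re\la\,\|V\|_{a_*}^2+\|V\|_{a\La^{-6}}^2\leq C\CK(V)+C\min\big\{\|V\|_{a\La^{-6}}\|f\|_a,\ \|V\|_{a_*}\|f\|_{a_*}\big\}.
\end{equation}
We shall combine this with the following observation.

\smallskip
$(*)$ \emph{If $V_n$ is bounded in $\CX$, $(\la_n-L)V_n\to0$ in $\CX$ and $\liminf\CK(V_n)>0$, then a subsequence of $\la_n$ converges to a mode.}
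\smallskip

Indeed, a subsequence of $V_n$ converges weakly to some $V$, and $V\neq0$ because $\CK$ is weakly continuous. Testing the equation against a function in $C_c^\infty$ that is not orthogonal to $V$ shows that $\la_n$ converges along this subsequence. We may then pass to the limit in the equation. In the strict case the coefficients and kernels depend continuously on $\phi_b\leq0$. So $(*)$ also holds when $L$ and $\CK$ vary along a convergent sequence of wall potentials.

\textbf{Step 2.} Absence of growing modes.

For $\re\la>0$, the limit system of \eqref{ode} has no imaginary root, and it has exactly one root $k$ with positive real part. We use the standard theory of exponential dichotomies \cite{Co}. The solutions bounded at $-\infty$ form a line, they decay at every rate less than $\re k$, and all other solutions grow exponentially. The line depends analytically on $\la$, and continuously on the coefficients in the uniform norm. Hence it depends continuously on $(j,\phi_b)$. This includes $j=c_s$, because the profiles are monotone and so converge uniformly when their parameters do.

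The modes in $\re\la>0$ are thus locally the zeros of the analytic function $\psi(0;\la)$, computed from a spanning solution. Since $\re k\geq\mu$, and $\beta\leq\mu$ in the strict case, their eigenfunctions lie in the domain of $L$ in $L^2_{a_*}$. By \eqref{res} and $(*)$ these modes form a bounded set, so they are isolated. By Hurwitz's theorem, the existence of a mode with $\re\la>0$ is an open condition on $(j,\phi_b)$.

Fix $j>c_s$, and let $\mathcal S$ be the set of $\phi_b\leq0$ for which such a mode exists. We have just seen that $\mathcal S$ is open in $(-\infty,0]$. For $\phi_b=0$ there is no mode with $\re\la\geq0$. Indeed, if $\la\neq0$ then $\psi$ is a multiple of $e^{kx}$, and if $\la=0$ it is a multiple of $e^{\mu x}$, so $\psi(0)=0$ forces $V=0$. Thus $0\notin\mathcal S$.

The set $\mathcal S$ is also closed. Take a convergent sequence in $\mathcal S$, and normalize the eigenfunctions by $\|V_n\|_{a\La^{-6}}=1$. By \eqref{res} and $(*)$, the limiting sheath has a mode with $\re\la\geq0$. This mode is not imaginary, by Lemma \ref{key} and the preceding paragraph. As $(-\infty,0]$ is connected, $\mathcal S$ is empty.

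A mode with $\re\la>0$ for $j=c_s$ would persist for slightly larger $j$, so there is none in the marginal case either. Together with Lemma \ref{key}, this proves the first assertion.

\textbf{Step 3.} The resolvent.

Let $\re\la>0$, and suppose that $\|V_n\|_{a_*}=1$ and $\|(\la-L)V_n\|_{a_*}\to0$. Then \eqref{res} and $(*)$ show that $\la$ is a mode, which is impossible. So $L$, acting in $L^2_{a_*}$, has no approximate eigenvalue in the open right half plane. Boundary points of the spectrum are approximate eigenvalues, and large real $\la$ belong to the resolvent set. Hence the whole open half plane belongs to it. Furthermore,
\begin{equation}\label{unif}
\|(\la-L)^{-1}f\|_{a\La^{-6}}\leq C\|f\|_a\qquad\text{for all }\re\la>0 .
\end{equation}
Otherwise we could find $\re\la_n>0$ and $V_n$ with $\|V_n\|_{a\La^{-6}}=1$ and $\|(\la_n-L)V_n\|_a\to0$. Then \eqref{res} and $(*)$ would produce a mode with $\re\la\geq0$.

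\textbf{Step 4.} Proof of \eqref{lin}.

Extend $f$ by zero for $t>T$, and continue $V$ by the linear equation. Let $\vartheta(t)$ be a smooth function with $\vartheta(0)=1$ and $\vartheta=0$ for $t\geq1$. The function $\vartheta e^{tL}V_0$ is bounded in $L^2(0,\infty;L^2_a)$ by $C\|V_0\|_a$. The difference $Y=V-\vartheta e^{tL}V_0$ solves
$$Y_t=LY+g,\qquad Y(0)=0,\qquad g=f-\vartheta'e^{tL}V_0\in L^2(0,\infty;L^2_a).$$
For large $\re\la$, its Laplace transform is $(\la-L)^{-1}\hat g(\la)$. By Step 3 this function is holomorphic in $\re\la>0$ with values in $L^2_{a\La^{-6}}$, and its norm is at most $C\|\hat g(\la)\|_a$. The Paley-Wiener theorem gives
$$\int_0^\infty\|Y\|^2_{a\La^{-6}}dt\leq C\int_0^\infty\|g\|_a^2dt ,$$
and \eqref{lin} follows.
\end{proof}

\end{document}
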